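# Odd theta maps of Kummer surfaces over the whole Voronoi compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulek, Nieto and Sankaran determined the limits of the Kummer quartics of $(1,3)$-polarized abelian surfaces along the corank 1 boundary. We treat every polarization type $(d_1,d_2)$ with $d_1d_2\ge 3$ and every boundary point. The Kummer K3 surfaces, together with their maps by odd theta functions, extend to a single flat family of semi-log-canonical surfaces over the Voronoi compactification. We determine all fibres of this family. We also find exactly the toroidal compactifications to which the image cycles extend. For $d_1d_2\ge5$ they are those that dominate the Voronoi compactification.

## 1. Introduction

Let $(A,L)$ be a complex abelian surface with a symmetric ample line bundle of type $(d_1,d_2)$, where $d_1\mid d_2$ and $d=d_1d_2\ge3$. The odd sections of $\mathcal L=L^{2}$ map the smooth Kummer surface $\operatorname{Km}(A)$ to $\mathbb P=\mathbb P^{2d-3}$. For $d\le2$ there are too few odd sections to map onto a surface.

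Call $(A,L)$ a *product* if it is a polarized product of elliptic curves of degrees $1$ and $d$. If it is not a product, the image is a K3 surface of degree $4d-8$ with at most rational double points (Lemma 2.1).

Let $\Gamma$ be a neat subgroup of finite index in the paramodular group that acts trivially on $\mathbb P$ (see §3). Put $\mathcal A=\Gamma\backslash\mathbb H_2$. Let $\mathcal A^\circ$ be the complement of the products, and let $\overline{\mathcal A}$ be the Voronoi toroidal compactification. For $b\in\mathcal A^\circ$, write $Z_b\subset\mathbb P$ for the image surface.

### Previous results

For $d=3$, Barth and Nieto [BN] showed that the quartics $Z_b$ are parametrized by Nieto's quintic threefold $N$; see also [HNS2]. Bauer [Ba] studied the odd maps of non-degenerate surfaces of type $(1,d)$.

The best result I know on degenerations of the odd map is [HNS, Theorem 3.3]. For $d=3$, on the corank 1 part of one type of boundary divisor, the limit is a double quadric or an elliptic quartic scroll with two double lines. The closing remarks of [HNS] describe the other type of divisor and mention pairs of quadrics and tetrahedra. They also point out that the Kummer map cannot be defined globally on the model used there near the deepest boundary points. Later work relates the compactified moduli space to $N$ birationally [GH, HSGS].

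Other results concern different models.

* Kulikov and logarithmic models of Kummer and generalized Kummer varieties are constructed in [Ov, HHZ, KH].
* Rank 1 degenerations and tropicalizations of the *even* map for principal polarizations are studied in [GP] and [KY].
* Alexeev and Engel [AE] obtain semitoroidal compactifications from K3 surfaces with a recognizable divisor.

I know of no earlier determination of the limits of the odd map for general $d$, and of no extension of the family across the corank 2 boundary.

### New results

**Theorem A.** *There are a flat proper morphism $\mathcal Y\to\overline{\mathcal A}$ and a finite $\overline{\mathcal A}$-morphism $f:\mathcal Y\to\overline{\mathcal A}\times\mathbb P$ which, over $\mathcal A^\circ$, is the inclusion of the family $(Z_b)$. Every fibre $Y_b$ is a connected Gorenstein semi-log-canonical (slc) surface with*
$$\omega_{Y_b}\cong\mathcal O_{Y_b},\qquad H^1(Y_b,\mathcal O_{Y_b})=0 .$$
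*Each $f_b$ is given by a complete linear system. If $d_1\ge2$, every $f_b$ is a closed embedding, so $\overline{\mathcal A}$ maps to the Hilbert scheme of $\mathbb P$.*

To describe the fibres we use the following data, recalled in §3. A boundary point $b$ comes with a lattice $M=\mathbb Ze_1\oplus\mathbb Ze_2$, a sublattice $\Lambda$ of index $d$, and a tiling of $M_{\mathbb R}$. In corank 1 the tiles are the strips $j\le m_2\le j+1$. In corank 2 they are unit squares or unit triangles.

Put
$$G=\{m\mapsto\pm m+\mu:\ \mu\in2\Lambda\}.$$
The coordinates $x_{[m]}$ of $\mathbb P$ are indexed by the $2d-2$ *classes* $[m]\in(M\setminus\Lambda)/G$.

Call $b$ *thin* if a primitive vector along an edge of the tiling lies in $\Lambda$. In that case we choose the basis so that $\Lambda=\mathbb Ze_1\oplus d\mathbb Ze_2$.

**Theorem B.**

1. *Let $b$ have corank 1. Write $\Lambda\cap\mathbb Ze_1=h\mathbb Ze_1$ and $k=d/h$. Then $Y_b$ is obtained from a chain of ruled surfaces $\mathbb P(N_j\oplus N_{j+1})$ over an elliptic curve $E$, with consecutive members glued along their common section. Here $0\le j<k$ if $h\ge2$, and $1\le j<d-1$ if $h=1$. The degrees are*
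$$\deg N_j=2h\quad(0<j<k),\qquad \deg N_0=\deg N_k=2h-4\quad(h\ge2).$$
*If $h\ne2$, the two end sections are folded $2:1$ onto rational curves. If $h=2$, they are contracted to simple elliptic points of degree 4.*

2. *Let $b$ have corank 2 and not be thin. Then $Y_b\subset\mathbb P$ is the union of the following surfaces, where tiles are taken modulo $G$:*
   * *for each tile with exactly three vertices outside $\Lambda$, the coordinate plane of those vertices;*
   * *for each square with no vertex in $\Lambda$, the smooth quadric (4.3);*
   * *for the triangular tiling, four further planes, called* caps. *The cap of $\lambda\in\Lambda/2\Lambda$ is the coordinate plane of the three classes of neighbours of $\lambda$.*

3. *Let $b$ have corank 2 and be thin. Then $Y_b$ consists of $2d-4$ quadrics or $4d-8$ planes. They are glued according to the tiling of the cylinder $(\mathbb R/2\mathbb Z)\times[1,d-1]$, with each boundary circle folded to a segment.*

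4. *If $b$ is a product, then $Y_b=A/\pm1$, and $f_b$ is a double cover of $\mathbb P^1\times\mathbb P^1$.*

5. *At a boundary point that is not thin, $f_b$ is a closed embedding, except in case 1 when $k=1$ and the two folding involutions of $E$ coincide.*

The theorem of [HNS] is the description of $f_b(Y_b)$ for $d=h=3$.

A *wall* is a two-dimensional Voronoi cone, that is, the cone of forms diagonal in some basis $e_1,e_2$ of $M$. Call it *essential* if $\{0,e_1,e_2,e_1+e_2\}\to M/\Lambda$ is not surjective. For $d\ge5$ all walls are essential.

**Theorem C.**

1. *The map $b\mapsto Z_b$ to the Chow variety extends to a toroidal compactification $\overline{\mathcal A}_\Sigma$ if and only if no essential wall meets the interior of a maximal cone of $\Sigma$. For $d\ge5$ this says that $\Sigma$ refines the Voronoi fan.*
2. *For $d\ge5$, each isomorphism class of maps $Y_b\to\mathbb P$ occurs for only finitely many $b\in\overline{\mathcal A}$. If also $d_1\ge2$, the morphism from $\overline{\mathcal A}$ to the Hilbert scheme is finite.*

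**Corollary D.** *The Barth–Nieto map $\mathcal A_{1,3}(2)\to N$ extends to a morphism on the whole Voronoi compactification. Its boundary values are:*

* *at corank 1 points, an elliptic scroll with two skew double lines, or a double quadric;*
* *at thin square points, two quadrics through a quadrangle, or a double quadric;*
* *at all other boundary points, a tetrahedron.*

**Method.** We do not start from a model of the degenerate abelian surface. We first find the limit cycles, using leading terms of theta series as in [Mu, AN]. The caps are not seen by these leading terms and need a separate estimate. We then normalize the universal cycle. An $L^2$ estimate shows that it has canonical singularities, and this gives flatness. The use of finite maps in place of embeddings follows [AK].

## 2. The interior

The next lemma is essentially known (compare [Ba, HNS2]). We include a proof valid for all types.

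**Lemma 2.1.** *If $(A,L)$ is not a product, the odd sections map $S=\operatorname{Km}(A)$ birationally onto a projectively normal K3 surface of degree $4d-8$ with at most rational double points. These surfaces form a flat family over $\mathcal A^\circ$.*

*Proof.* Let $E_i$ be the exceptional curves of the blow-up of $A[2]$, and let $K_i$ be their images in $S$. The odd sections are the sections of a line bundle $H$ on $S$ which pulls back to $2L-\sum E_i$. Thus $H^2=4d-8$ and $H\cdot K_i=1$, so $H$ is primitive.

By Saint-Donat [SD], it suffices to show that $H$ is nef and that no curve of arithmetic genus one has $H$-degree 1 or 2. Flatness then follows from $H^1(S,H^n)=0$.

Let $D\ne K_i$ be an irreducible curve. Its pull-back has class $C-\sum n_iE_i$ with $n_i\ge0$. Put $l=L\cdot C$ and $\delta=H\cdot D$. A curve of $L$-degree 1 is elliptic and splits $(A,L)$ as a product [BL, §10.4], so $l\ge2$. We have
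$$\sum n_i=2(l-\delta),\qquad \sum n_i^2=C^2-2D^2 .$$
The Cauchy–Schwarz and Hodge index inequalities give
$$\max\Big\{2(l-\delta),\ \tfrac14(l-\delta)^2\Big\}\le\sum n_i^2\le \frac{l^2}{2d}-2D^2\le\frac{l^2}6-2D^2.$$

If $\delta<0$, then $D^2=-2$. The quadratic bound gives $l\le4$, and the linear bound excludes $l=2,3,4$.

If $D^2=0$ and $\delta=1$, the quadratic bound gives $l\le5$, and the linear bound excludes $2\le l\le5$.

If $D^2=0$ and $\delta=2$, two cases remain: $l=2$ with all $n_i=0$, or $l=10$ and $d=3$ with all $n_i=1$. Then $D$, respectively $H-D$, is orthogonal to all $K_i$ and descends to $A/\pm1$. Its pull-back to $A$ is totally symmetric, so its class is divisible by 2. Half of this class has square 0 and $L$-degree 1. Hence $(A,L)$ is a product, a contradiction. ∎

For a product, the space of odd sections is $H^0(\mathcal O(2o))\otimes H^0(\mathcal O(2d\,o))^-$. After removing fixed curves, it defines the double cover $A/\pm1\to\mathbb P^1\times\mathbb P^1$ followed by the embedding by $\mathcal O(1,d-2)$. We let $Z_b$ be the push-forward cycle, which again has degree $4d-8$.

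## 3. Theta functions at a cusp

Write $\mathbf e(x)=e^{2\pi ix}$. Let $U=H_1(A,\mathbb Z)$, with the alternating form $\langle\,,\rangle$ of $L$. A zero-dimensional cusp is given by a primitive isotropic sublattice $W\subset U$ of rank 2.

Put $M=\operatorname{Hom}(W,\mathbb Z)$, and let $\Lambda$ be the image of $u\mapsto\langle u,\cdot\rangle$. Then $[M:\Lambda]=d$ and $\Lambda\subset d_1M$. The torus $T=W_{\mathbb C}/W$ has characters $w^m$ for $m\in M$.

Identify $U/W$ with $2\Lambda$ by $2\langle\,,\rangle$, and choose a rational isotropic complement of $W$. The period domain becomes the space of symmetric forms $\tau$ on $M_{\mathbb C}$ with $\operatorname{Im}\tau>0$. We have $A_\tau=T/2\Lambda$, where $\mu\in 2\Lambda$ acts by
$$w^m\mapsto\mathbf e(\beta(\mu,m))\,w^m,\qquad\beta=\tau+\kappa .$$
Here $\kappa$ is a fixed rational bilinear form, which records the $W_{\mathbb Q}$-components of a lift of $2\Lambda$ to $U$. For $\mu,\nu\in2\Lambda$, the number $\kappa(\mu,\nu)-\kappa(\nu,\mu)$ is a value of $2\langle\,,\rangle$, so it is even.

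Consequently the operators
$$\Theta_\mu w^m=\mathbf e\big(\beta(\mu,m+\mu/2)\big)w^{m+\mu},\qquad \iota\, w^m=w^{-m}$$
define an action of $G$. The holomorphic functions invariant under all $\Theta_\mu$ are the sections of a symmetric line bundle of class $2L$. With $q(m)=\mathbf e(\tau(m,m)/2)$ we have
$$\Theta_\mu\big(q(m)w^m\big)=\mathbf e\big(\kappa(\mu,m+\mu/2)\big)\,q(m+\mu)w^{m+\mu}.\tag{3.1}$$

The series $\theta_m=\sum_\mu\Theta_\mu(q(m)w^m)$, for representatives $m$ of $M/2\Lambda$, form a basis, and $\iota\theta_m=\theta_{-m}$. For $m\in\Lambda$, formula (3.1) with $\mu=-2m$ gives $\theta_{-m}=\theta_m$. So $\iota$ has trace 4. By the holomorphic Lefschetz formula the bundle is totally symmetric, and therefore equals $\mathcal L$.

The odd sections thus have the basis
$$s_\alpha=\sum_{m\in\alpha}\epsilon_m\,q(m)\,w^m,\qquad\alpha\in(M\setminus\Lambda)/G.\tag{3.2}$$
The $\epsilon_m$ are roots of unity independent of $\tau$, and $\epsilon_{-m}=-\epsilon_m$.

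By the same computation as in (3.1), the theta group acts projectively on the $\theta_m$ by constant matrices. It acts irreducibly, through a finite subgroup of $\mathrm{PGL}$, so the normalizer of this subgroup is finite. This has two consequences. The coordinates (3.2) at different cusps differ by constant projective transformations. The paramodular group acts on $\mathbb P$ through a finite group, so a subgroup $\Gamma$ as in §1 exists.

For $\lambda\in\Lambda$, the operator $\Theta_\lambda$ lifts a translation by a 2-torsion point. It induces a constant projective transformation that preserves every $Z_b$ with $b\in\mathcal A^\circ$. It permutes the coordinate points by $\alpha\mapsto\alpha+\lambda$.

### Boundary charts

We use the Voronoi fan of $M$ at every cusp; see [AMRT] for toroidal compactifications. Pass to a multiple of the standard lattice of translations of $\tau$. A neighbourhood of a boundary point $b$ is then $B/F$. Here $B$ is a small three-dimensional polydisc centred at $b$, and $F$ is a finite group that fixes $b$ and is induced by translations of $\tau$ in $\Gamma$.

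In a suitable basis of $M$ we have, on $B$,
$$q(m)=q_0(m)\prod_i t_i^{\ell_i(m)^2},$$
with one of the following three sets of data.

| type of $b$ | forms $\ell_i$ | $q_0(m)$ |
|---|---|---|
| strip | $m_2$ | $p^{m_1^2}r^{m_1m_2}$ |
| square | $m_1,\ m_2$ | $r^{m_1m_2}$ |
| triangle | $m_1,\ -m_2,\ m_2-m_1$ | $1$ |

The $t_i$ are positive powers of coordinates vanishing at $b$. The functions $p=\mathbf e(\tau_{11}/2)$ and $r=\mathbf e(\tau_{12})$, where they occur, are units, and $|p|<1$. The tiling is cut out by the lines $\ell_i=n$ for $n\in\mathbb Z$.

At an interior point, $B$ denotes a small polydisc and $F$ is trivial. We write $B^\circ$ for the preimage of $\mathcal A^\circ$ in $B$, and put
$$\Omega=d\log w_1\wedge d\log w_2 .$$

The space $\overline{\mathcal A}$ is a normal compact algebraic space. The cover $B$ is obtained by extracting roots of local equations of multiples of the boundary divisors. So the germs considered below are algebraic, and algebraic results on singularities apply to them.

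## 4. The candidate limits

Let $\sigma=\{n_i\le\ell_i\le n_i+1\}$ be a tile. Substitute
$$w^m=u^m\prod_i t_i^{-(2n_i+1)\ell_i(m)},\qquad u\in T .$$
Up to a factor independent of $m$, the term $q(m)w^m$ becomes
$$q_0(m)\,u^m\prod_i t_i^{(\ell_i(m)-n_i)(\ell_i(m)-n_i-1)}.\tag{4.1}$$

The exponents are non-negative, and they all vanish exactly when $m\in\sigma$. For small $B$, these terms have a Gaussian bound in $m$, locally uniformly on $B\times T$. The rescaled $s_\alpha$ are therefore holomorphic on $B\times T$. At $b$ they define the map
$$\varphi_\sigma(u)=\Big(\sum_{m\in\alpha\cap\sigma}\epsilon_m\,q_0(m)\,u^m\Big)_\alpha .\tag{4.2}$$
In these coordinates $\Omega=d\log u_1\wedge d\log u_2$.

We now select certain tiles, one from each of certain $G$-orbits, and complete their maps to finite morphisms $\varphi_\sigma:P_\sigma\to\mathbb P$ of normal surfaces. Including the caps where they occur, we set
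$$Z_b=\sum_\sigma\varphi_{\sigma*}[P_\sigma].$$

### Strips

The group $G$ acts on the rows $m_2=j$ by $j\mapsto\pm j+2k\mathbb Z$. Each class meets exactly one of the rows $0,\dots,k$. So $\mathbb P$ is the join of disjoint coordinate subspaces $\Pi_0,\dots,\Pi_k$, possibly empty.

The stabilizer of a strip is generated by $2he_1$. This element acts by
$$(u_1,u_2)\mapsto(\zeta p^{4h}u_1,\ \zeta'r^{2h}u_2),$$
where $\zeta,\zeta'$ are roots of unity. Put $E=\mathbb C^*/\langle\zeta p^{4h}\rangle$. Invariance under $\Theta_{2he_1}$ shows that the row sums
$$\sum_{(n,j)\in\alpha}\epsilon_{(n,j)}\,p^{n^2}r^{nj}u_1^n$$
are sections of a line bundle $L_j$ of degree $2h$ on $E$. The bundle $L_{j+1}L_j^{-1}$ is flat, with multiplier $(\zeta'r^{2h})^{\pm1}$. The non-zero sums in row $j$ have disjoint supports, so they are a basis of a subspace $V_j\subset H^0(L_j)$.

If $0<j<k$, there are $2h$ such sums. Then $V_j=H^0(L_j)$, and we put $N_j=L_j$.

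If $j=0$ or $j=k$, the row contains some $\lambda\in\Lambda$. The operator $\Theta_{2\lambda}\iota$ gives an involution of $L_j$ over an involution $\iota_j:u_1\mapsto c_j/u_1$ of $E$. We may take
$$c_0=1,\qquad c_k=\zeta''p^{-4\lambda_1}r^{-2k},$$
with $\zeta''$ a root of unity. The space $V_j$ is the $(-1)$-eigenspace and has dimension $h-1$.

Let $\pi_j:E\to\mathbb P^1$ be the quotient by $\iota_j$. For $h\ge2$, the line bundle $(\pi_{j*}L_j)^-$ has $h-1$ sections, so it is $\mathcal O(h-2)$. Hence $V_j$ generates the subsheaf $N_j=\pi_j^*\mathcal O(h-2)$ of $L_j$, of degree $2h-4$.

For $j$ in the range of Theorem B(1), formula (4.2) is thus birationally the morphism from $\mathbb P(N_j\oplus N_{j+1})$ defined by $V_j\oplus V_{j+1}$. This morphism is finite, except that it contracts an end section when $h=2$. Let $P_j$ be the ruled surface, or in that exceptional case the resulting normal cone. The polar divisor of $\Omega$ on $P_j$ consists of the uncontracted distinguished sections.

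The degree of $P_j$ is $\deg N_j+\deg N_{j+1}$. The total degree is $4hk-8$ if $h\ge2$, and $4(d-2)$ if $h=1$. Both equal $4d-8$.

### Squares and triangles

The vertices of a tile are distinct modulo $2M$, so they are inequivalent under $G$. The stabilizer of a tile is trivial. Modulo $G$ there are $2d$ squares or $4d$ triangles.

Select the tiles with at least three vertices outside $\Lambda$. If there are exactly three, (4.2) embeds $T$ in their coordinate plane. If there are four, it embeds $T$ in the quadric
$$x_{[m]}\,x_{[m+e_1+e_2]}=\zeta_\sigma\,r\;x_{[m+e_1]}\,x_{[m+e_2]}\tag{4.3}$$
in their coordinate $\mathbb P^3$, where $\zeta_\sigma$ is a root of unity. These planes and quadrics are the $P_\sigma$. On each of them the polar divisor of $\Omega$ is the toric boundary. At a triangle point that is not thin, we add the four caps.

The total degree is again $4d-8$:

* In the thin case, the selected tiles fill a cylinder of area $2(d-2)$.
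* For non-thin squares, a square has at most two vertices in $\Lambda$, and contributes 2 minus their number. There are 8 such incidences modulo $G$.
* For non-thin triangles, 12 triangles are lost and 4 caps are added.

**Lemma 4.1.** *Let $b$ have corank 2 and not be thin. Then the surfaces $P_\sigma\subset\mathbb P$ are distinct. Each chart $\{x_{[m]}\ne0\}$ of their union is isomorphic to a cyclic union of $n\ge3$ coordinate planes in $\mathbb A^n$. In particular $Z_b$ is Cohen–Macaulay and nodal in codimension one, and its double curve on each component is the toric boundary.*

*Proof.* Two points of $M$ are $G$-equivalent exactly when their midpoint or their half-difference lies in $\Lambda$. Fix $m\notin\Lambda$. The components meeting the chart come from the tiles at $m$ and from the caps of neighbours of $m$.

*Triangles.* The six neighbours of $m$ are inequivalent, and no two consecutive ones lie in $\Lambda$. If a neighbour $\lambda$ lies in $\Lambda$, the two triangles on $[m,\lambda]$ are replaced by the cap of $\lambda$. The vertices of this cap are the classes of $m$ and of the two common neighbours of $m$ and $\lambda$. We obtain the cyclic union indexed by the neighbours outside $\Lambda$, of which there are at least three.

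*Squares.* Let $a_1,\dots,a_4$ be the neighbours of $m$ in cyclic order. Let $a_i'$ be the fourth vertex of the square containing $m,a_i,a_{i+1}$. The $a_i$ are inequivalent to each other and to the $a_j'$. The corners $a_{i-1}'$ and $a_i'$ are equivalent exactly when $a_i\in\Lambda$. At most two of the $a_i$ lie in $\Lambda$, since otherwise $d\le2$.

Put $\alpha_i=[a_i]$ if $a_i\notin\Lambda$, and $\alpha_i=[a_{i-1}']=[a_i']$ if $a_i\in\Lambda$. The only possible coincidence among the $\alpha_i$ is $\alpha_i=\alpha_{i+1}$. It occurs exactly when $a_i,a_{i+1}\in\Lambda$, that is, when the $i$-th square is not selected. Every selected square projects isomorphically, in our chart, to the plane with coordinates $x_{\alpha_i},x_{\alpha_{i+1}}$. These planes form a cycle of length 3 or 4.

The remaining non-zero coordinates belong to the corners $a_i'$ of squares with no vertex in $\Lambda$. By the equivalences above, these classes are not among the $\alpha_j$. By (4.3), on the whole chart each such coordinate is a linear combination of products $x_{\alpha_i}x_{\alpha_{i+1}}$. So the chart is a graph over the cyclic union. ∎

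**Lemma 4.2.** *For a boundary point $b$, the cycle $Z_b$ spans $\mathbb P$. Over a general point of a component of $Z_b$ there is either one point of $\bigsqcup P_\sigma$, or there are two points at which $\Omega$ induces opposite forms.*

*Proof.* The first claim is clear from the descriptions above. For the second, Lemma 4.1 leaves only the strips and the thin corank 2 points.

Different strips have different images. A general point of $\varphi_j(P_j)$ determines its projections to $\Pi_j$ and $\Pi_{j+1}$. Each map $E\to\Pi_j$ is an embedding, a double cover of a rational curve, or constant. In the constant case the adjacent map is an embedding. Hence $\varphi_j$ is birational unless both maps are quotients by the same involution. In that case the deck transformation preserves both sections and negates $d\log u_1$, so it negates $\Omega$.

In the thin corank 2 case the planes are distinct, and only the two squares between the same rows can give the same quadric. Their vertices are then matched by a reflection, which negates $\Omega$. ∎

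## 5. Convergence of the cycles

**Lemma 5.1.** *Let $b$ be a boundary point or a product. Let $Z'$ be a component of $Z_b$ of multiplicity $n$, other than a cap, and let $x\in Z'$ be general. There are $n$ germs of submanifolds $S_1,\dots,S_n\subset B\times\mathbb P$ at $(b,x)$ with these properties:*

* *Each is smooth over $B$, with fibre $(Z',x)$ over $b$.*
* *Their fibres over $b'\in B^\circ$ lie in $Z_{b'}$, and no two have an open subset in common.*
* *On each, $\Omega$ extends to a nowhere vanishing relative 2-form.*

*Proof.* Let $b$ be a boundary point, and let $G_\sigma$ be the stabilizer of $\sigma$. The point $x$ has $n$ preimages in $\bigsqcup_\sigma T/G_\sigma$, and $\varphi_\sigma$ is an immersion at each. The rescaled $s_\alpha$ embed neighbourhoods of these points in $B\times T$ into $B\times\mathbb P$. The images are the $S_i$.

It remains to show that their fibres are distinct. By the birationality in Lemma 2.1, it suffices to show that the neighbourhoods have disjoint images in $A_{b'}/\pm1=T/G$ for $b'$ near $b$.

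Suppose not. Then there are $b_\nu\to b$ and points $w_\nu,w'_\nu$, related by $g_\nu\in G$, whose chart coordinates converge to two different preimages $u,u'$. Let $\sigma,\sigma'$ be the corresponding tiles. Normalize the functions
$$m\mapsto|q(m)w_\nu^m|,\qquad m\mapsto|q(m)(w'_\nu)^m|$$
to have maximum 1. They differ by the action of $g_\nu$ on $M$. By (4.1) they converge uniformly to functions with supports $\sigma\cap M$ and $\sigma'\cap M$.

Hence $g_\nu$ matches the two tiles for large $\nu$; for strips, test this on one point of each boundary row. We selected at most one tile from each orbit, so $\sigma=\sigma'$ and $g_\nu\in G_\sigma$. Since $G_\sigma$ acts properly on $B\times T$, we get $u=u'$ in $T/G_\sigma$. This is a contradiction.

If $b$ is a product, use instead disjoint neighbourhoods of the two preimages of $x$ in the family $A_{b'}/\pm1$. ∎

**Proposition 5.2.** *The map $c:b\mapsto Z_b$ is a morphism from $\overline{\mathcal A}$ to the Chow variety of $\mathbb P$.*

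*Proof.* By Lemma 2.1, $c$ is holomorphic on $\mathcal A^\circ$. By Riemann's extension theorem and GAGA, it suffices to prove that $Z_{b_\nu}\to Z_b$ whenever $b_\nu\in B^\circ$ tends to $b$.

The Chow variety is compact, so we may assume $Z_{b_\nu}\to Z$. Both $Z$ and $Z_b$ have degree $4d-8$, so it is enough to prove $Z\ge Z_b$. Lemma 5.1 gives this inequality along all components except the caps.

Caps have multiplicity one by Lemma 4.1. We therefore only need to show that they lie in the support of $Z$. Using the symmetries $\Theta_\lambda$, it is enough to treat the cap of $0$.

Identify $M$ with $\{(\ell_1,\ell_2,\ell_3)\in\mathbb Z^3:\sum\ell_i=0\}$, and write $w^m=\prod z_i^{\ell_i}$. Put $\xi_i=t_iz_i$ and $\xi_i'=t_i/z_i$. Then
$$q(m)w^m=\prod_i\xi_i^{\ell_i(\ell_i+1)/2}(\xi_i')^{\ell_i(\ell_i-1)/2}.$$
This is a monomial of degree $n(m)=\frac12\sum\ell_i^2$ in the entries of the matrix $X=(\xi_i\xi'_j)$. Replacing $m$ by $-m$ transposes $X$. In the maximum norm we therefore have
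$$|q(m)(w^m-w^{-m})|\le n(m)\,\|X\|^{n(m)-1}\,\|X-X^t\|.\tag{5.1}$$
We have $n(m)=1$ exactly for the six neighbours of $0$. For these, the differences $q(m)(w^m-w^{-m})$ are, up to sign, the components of the cross product $\xi\times\xi'$.

Fix a very general $v\in(\mathbb C^*)^3$. For each $b_\nu$ we construct $w$ so that $\xi\times\xi'$ is a non-zero multiple of $v$, and so that $X\to0$.

Put $\gamma_i=v_i^2t_i^2$, and let $\rho,\rho'$ be the roots of
$$z^2-(\gamma_3-\gamma_1-\gamma_2)z+\gamma_1\gamma_2 .$$
They are non-zero and tend to $0$. They are distinct for every $\nu$, because $v$ is very general. Set
$$y=(1,\ \gamma_2/\rho,\ -1-\gamma_2/\rho),\qquad y'=(\gamma_1,\ \rho,\ -\gamma_1-\rho).$$
Then $y_iy_i'=\gamma_i$ for all $i$, while $y_1y_2'=\rho$ and $y_2y_1'=\rho'$. All products $y_iy_j'$ tend to $0$.

Take $\xi_i=y_i/v_i$ and $\xi_i'=y_i'/v_i$. Since $\xi_i\xi_i'=t_i^2$, these come from a point $w\in T$. Also $\sum v_i\xi_i=\sum v_i\xi'_i=0$, and $\xi\times\xi'\neq0$ because $\rho\ne\rho'$. This is the required choice.

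Now divide (3.2) by $\|X-X^t\|$ and pair $m$ with $-m$. By (5.1), the total contribution of the terms with $n(m)\ge2$ tends to zero. The image of $w$ thus converges to the point of the cap with coordinates $(v_1:v_2:v_3)$, up to fixed roots of unity. Such points are dense in the cap, so the cap lies in $Z$. ∎

## 6. Flatness and singularities

Let $\mathcal Z\subset\overline{\mathcal A}\times\mathbb P$ be the support of the family of cycles $c$. It is the closure of the family over $\mathcal A^\circ$, and its fibres have dimension 2. Define $\mathcal Y$ to be its normalization.

We first work over a chart $B$. Let $\mathcal X$ be the normalization of the corresponding support $\mathcal Z_B\subset B\times\mathbb P$, and let $X_b$ be its fibre over $b$.

**Step 1: general points of the fibres.** Let $x$ be a general point of a component $Z'$ of $Z_b$ of multiplicity $n$. Choose a projection to $\mathbb C^2$ that is a local isomorphism on $Z'$ at $x$. It makes the germ $(\mathcal Z_B,(b,x))$ a finite cover of degree $n$ of a germ of $B\times\mathbb C^2$.

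So the $n$ germs of Lemma 5.1 are all the branches of $\mathcal Z_B$ there, and normalization separates them. For a cap the degree is one, so the cover is an isomorphism.

Thus $\mathcal X\to B$ is smooth at general points of every component of every fibre. Over a dense open subset of the support of $Z_b$, the covers $X_b$ and $\bigsqcup P_\sigma$ agree. Both are finite over $\mathbb P$, so the normalization of $(X_b)_{\rm red}$ is $\bigsqcup P_\sigma$. At a product it is $A/\pm1$.

**Step 2: the canonical divisor.** Let $b_1,b_2,b_3$ be coordinates on $B$, and put
$$\eta=\Omega\wedge db_1\wedge db_2\wedge db_3.$$
By Lemma 2.1, $\eta$ generates the canonical sheaf over $B^\circ$.

The fibres have dimension 2. So a prime divisor of $\mathcal X$ lying over $B\setminus B^\circ$ dominates a divisor of $B$, and contains a fibre component over its general point. That point is a product or a strip point. By Step 1 and Lemma 5.1, $\eta$ has neither a zero nor a pole along the prime divisor. Hence $K_{\mathcal X}$ is Cartier and is trivialized by $\eta$.

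**Step 3: flatness.** Up to a constant factor, $\int_{A_\tau}|\Omega|^2$ equals $\det\operatorname{Im}\tau$. After shrinking $B$, this gives
$$\int_{Z_{b'}}|\Omega|^2\le C\Big(1+\sum_i\big|\log|t_i(b')|\big|\Big)^2\qquad(b'\in B^\circ).\tag{6.1}$$
The right side is integrable on $B$, so $\eta$ is square integrable.

A square integrable meromorphic top form has no poles on a resolution. Therefore $\mathcal X$ has canonical singularities. These are rational, and hence Cohen–Macaulay, by Elkik's theorem [KM, Theorem 5.22].

An equidimensional morphism from a Cohen–Macaulay space to a smooth space is flat. So $\mathcal X\to B$ is flat, and $X_b$ is Gorenstein with dualizing sheaf generated by $\Omega$. It is generically reduced by Step 1, hence reduced. It is connected by Zariski's connectedness theorem.

**Step 4: the fibres are slc.** Take a general smooth curve germ $\Delta\subset B$ through $b$, with coordinate $s$. The threefold $\mathcal X_\Delta$ is Gorenstein and regular in codimension one, so it is normal. Its canonical sheaf is generated by $\Omega\wedge ds$. By (6.1),
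$$\int_{\mathcal X_\Delta}|s|^{-2+2\varepsilon}\,|\Omega\wedge ds|^2<\infty\qquad(0<\varepsilon<1).$$
On a log resolution, this says that $(\mathcal X_\Delta,(1-\varepsilon)X_b)$ is klt. Letting $\varepsilon\to0$ shows that $(\mathcal X_\Delta,X_b)$ is log canonical. By adjunction [Ko, Theorem 4.9], the Cohen–Macaulay surface $X_b$ is slc.

**Step 5: cohomology.** Flatness gives $\chi(\mathcal O_{X_b})=2$ and $\chi(\mathcal O_{X_b}(1))=2d-2$. Since $h^0(\mathcal O)=h^2(\mathcal O)=1$, we get $h^1(\mathcal O)=0$.

Kodaira vanishing holds for Cohen–Macaulay slc varieties [KSS], so $h^0(\mathcal O_{X_b}(1))=2d-2$. As $Z_b$ spans $\mathbb P$, the map to $\mathbb P$ is given by the complete linear system.

**Step 6: descent.** The group $F$ acts on $\mathcal X$, preserving $\Omega$ and the map to $\mathbb P$. By Lemma 4.2 it fixes the general points of all components of $X_b$. So it acts trivially on $X_b$.

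For $n\gg0$, the direct image $\mathcal R_n$ of $\mathcal O_{\mathcal X}(n)$ is free at $b$, and $F$ acts trivially on its fibre. Averaging gives an invariant basis. Hence $\mathcal R_n^F$ is free over $\mathcal O_{B,b}^F$ and pulls back to $\mathcal R_n$.

It follows that $\mathcal X/F\to B/F$ is flat along the central fibre, and that this fibre is $X_b$. The quotient $\mathcal X/F$ is normal, and finite and birational over $\mathcal Z|_{B/F}$. So it is the restriction of $\mathcal Y$, and $Y_b=X_b$.

This proves Theorem A, apart from its last sentence.

## 7. Proof of Theorem B

We use the following facts from [Ko, §5.1]. An slc surface is determined by its normalization, the conductor curve, and the gluing involution on the normalized conductor. A generator of the dualizing sheaf pulls back to a form whose polar divisor is the conductor. The gluing involution negates the residue of this form.

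In our situation the gluing also commutes with the map to $\mathbb P$. Moreover $Y_b$ is connected and Cohen–Macaulay, so it is connected in codimension one by Hartshorne's theorem.

**Part 4.** The form $\Omega$ has no poles on $A/\pm1$. So the conductor is empty and $Y_b=A/\pm1$.

**Part 2.** By Lemma 4.1, the finite map $Y_b\to Z_b$ is birational. On each $P_\sigma$, the conductor of $Y_b$ is contained in that of $Z_b$. Both are anticanonical divisors, so they are equal. Thus $Y_b\to Z_b$ is an isomorphism in codimension one. Since $Z_b$ is Cohen–Macaulay, it is an isomorphism.

**Part 1.** The conductor consists of the uncontracted distinguished sections. Sections belonging to different rows map to disjoint subspaces $\Pi_j$, so they cannot be glued together. An uncontracted end section is therefore glued to itself. The only possible involution is the deck involution of its map to $\Pi_j$.

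At an inner row of the chain there are two sections. They must be exchanged, since otherwise $Y_b$ would be disconnected in codimension one. Their residues are opposite multiples of $d\log u_1$, so the gluing is a translation of $E$. This translation leaves the map given by $|N_j|$ unchanged, and $\deg N_j\ge2$. Hence it is the identity.

**Part 3.** The conductor consists of the toric boundary lines. Each maps isomorphically to a coordinate line. Over the line of a non-horizontal edge there are exactly two of them. The same holds over the lines of rows $1$ and $d-1$. These gluings are therefore forced.

Over the line of an inner row there are four: the edges $[0,1]$ and $[1,2]$, each seen from below and from above. The residue condition allows the lower copy of $[0,1]$ to be glued only to the upper copy of $[0,1]$ or to the lower copy of $[1,2]$. The second choice would disconnect $Y_b$ in codimension one. So the gluing is that of the cylinder.

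**Part 5.** Corank 2 is covered by Part 2. Let $b$ be a strip point with $h\ge2$. Consider the open subset of $\mathbb P$ on which the projection to $\Pi_j$ is defined. It is a vector bundle over $\Pi_j$, and these open sets cover $\mathbb P$.

For $0<j<k$, the corresponding part of $Y_b$ is the relative spectrum of
$$\mathcal O_E\oplus\bigoplus_{n\ge1}(N_{j-1}N_j^{-1})^n\oplus\bigoplus_{n\ge1}(N_{j+1}N_j^{-1})^n .$$
It is embedded, because $N_j$ is very ample and $V_{j\pm1}$ generates $N_{j\pm1}$.

For $j=0$ and $h=2$, it is the cone over an elliptic normal quartic. This is embedded by projective normality.

For $j=0$ and $h\ge3$, it is the relative spectrum of
$$\mathcal O_{\mathbb P^1}\oplus\bigoplus_{n\ge1}\pi_{0*}(N_1N_0^{-1})^n$$
over the rational normal curve in $\Pi_0$. This algebra is generated in degree one. So this part of $Y_b$ is embedded exactly when $V_1$ generates $\pi_{0*}N_1$, that is, when $V_1$ embeds every fibre of $\pi_0$.

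If $k\ge2$, this holds because $N_1$ is very ample. If $k=1$, it holds exactly when $\iota_0\ne\iota_1$, since distinct pencils of degree 2 on $E$ have no common member. The case $j=k$ is symmetric. ∎

If $d_1\ge2$, there are no products. Since $\Lambda\subset d_1M$, there are no thin points and $k\ge2$ always. So every $f_b$ is a closed embedding, which completes the proof of Theorem A. ∎

## 8. Proofs of Theorem C and Corollary D

A wall is essential exactly when its tiling has a square with no vertex in $\Lambda$. In that case the quadric (4.3) varies with $r$, so $c$ is non-constant on the corresponding curve of square points. At all other corank 2 points, $Z_b$ is a sum of coordinate planes.

**Proof of C(1).** Suppose that a positive definite form $Q$ lies on an essential wall and in the interior of a maximal cone of $\Sigma$. As $s\to\infty$, the points $\tau_0+isQ$ converge in $\overline{\mathcal A}_\Sigma$ to a point independent of $\tau_0$. In $\overline{\mathcal A}$ they converge to a square point whose parameter $r$ varies freely with $\tau_0$. So $c$ has no continuous extension to $\overline{\mathcal A}_\Sigma$.

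Conversely, suppose that no essential wall meets the interior of a maximal cone. A wall is the full intersection of a plane with the cone of semi-definite forms. Hence each essential wall is a union of cones of $\Sigma$.

Let $\Sigma'$ be a common refinement of $\Sigma$ and the Voronoi fan. Then $c$ is defined on $\overline{\mathcal A}_{\Sigma'}$. The map $\overline{\mathcal A}_{\Sigma'}\to\overline{\mathcal A}_\Sigma$ is proper and birational with normal target. It suffices to show that $c$ is constant on its fibres, which are connected.

Take a point in the stratum of a cone $C\in\Sigma$. If $C$ lies in a Voronoi cone, the rational map $\overline{\mathcal A}_\Sigma\dashrightarrow\overline{\mathcal A}$ is regular at that point, and we are done.

Otherwise the relative interior of $C$ consists of definite forms and meets no essential wall. The fibre then maps to corank 2 points at which $Z_b$ is a sum of coordinate planes. So $c$ takes finitely many values on the fibre, and is constant. ∎

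**Proof of C(2).** The set of $b$ giving a fixed isomorphism class is constructible, being the image of an Isom space of finite type. It therefore suffices to show that it is countable on each stratum.

In the interior, $Y_b$ determines $\operatorname{Km}(A)$, and hence the transcendental Hodge structure of $A$. This leaves countably many period points.

On a curve of square points, $c$ is non-constant because $d\ge5$. There are only finitely many triangle points.

At a strip point, $Y_b$ determines $E$, which leaves countably many values of $p$. If $h\ge3$, it also determines the translation $\iota_0\iota_k$, up to finitely many choices. If $h\le2$, then $d\ge5$ implies that $\mathbb P(L_1\oplus L_2)$ occurs in the chain. So $Y_b$ determines $L_2L_1^{-1}$ up to finitely many choices. In either case the formulas of §4 leave countably many values of $r$.

Finally, a proper morphism with finite fibres is finite. ∎

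**Proof of Corollary D.** Take $d=3$, and choose $\Gamma$ normal in the level 2 group. The morphism $c$ takes values in $|\mathcal O_{\mathbb P^3}(4)|$ and agrees on a dense open set with the map of [BN]. So it has image in $N$ and is invariant under the level 2 group. It therefore descends to the Voronoi compactification of $\mathcal A_{1,3}(2)$.

At a strip point, $h$ is $1$ or $3$. In both cases the chain has one member, with two line bundles of degree 2. Its image is a scroll with two skew double lines if the two pencils differ, and a double quadric if they agree.

A thin square point gives two quadrics (4.3) through the same quadrangle, possibly equal. Every other corank 2 point gives four distinct coordinate planes of $\mathbb P^3$. ∎

For $d=3$ the essential walls are exactly those of the thin square points. These are also walls of the Voronoi fan of $\Lambda$. By Theorem C(1), the map to $N$ therefore also extends if the compactification is defined using $\Lambda$ in place of $M$.

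## References

[AE] V. Alexeev, P. Engel, *Compact moduli of K3 surfaces*, Ann. of Math. 198 (2023).

[AK] V. Alexeev, A. Knutson, *Complete moduli spaces of branchvarieties*, J. reine angew. Math. 639 (2010).

[AN] V. Alexeev, I. Nakamura, *On Mumford's construction of degenerating abelian varieties*, Tohoku Math. J. 51 (1999).

[AMRT] A. Ash, D. Mumford, M. Rapoport, Y. Tai, *Smooth compactifications of locally symmetric varieties*, 2nd ed., Cambridge, 2010.

[Ba] Th. Bauer, *Projective images of Kummer surfaces*, Math. Ann. 299 (1994), 155–170.

[BL] C. Birkenhake, H. Lange, *Complex abelian varieties*, 2nd ed., Springer, 2004.

[BN] W. Barth, I. Nieto, *Abelian surfaces of type (1,3) and quartic surfaces with 16 skew lines*, J. Algebraic Geom. 3 (1994), 173–222.

[GH] V. Gritsenko, K. Hulek, *The modular form of the Barth–Nieto quintic*, arXiv:math/9806011.

[GP] M. Galeotti, S. Perna, *Moduli spaces of abstract and embedded Kummer varieties*, arXiv:1806.00267.

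[HHZ] L. H. Halle, K. Hulek, Z. Zhang, *Degenerations of generalized Kummer varieties*, arXiv:2604.14890.

[HNS] K. Hulek, I. Nieto, G. K. Sankaran, *Degenerations of (1,3) abelian surfaces and Kummer surfaces*, arXiv:alg-geom/9712026.

[HNS2] K. Hulek, I. Nieto, G. K. Sankaran, *Heisenberg-invariant Kummer surfaces*, arXiv:alg-geom/9712025.

[HSGS] K. Hulek, J. Spandaw, B. van Geemen, D. van Straten, *The modularity of the Barth–Nieto quintic and its relatives*, Adv. Geom. 1 (2001), 263–289.

[KH] P. Kennedy-Hunt, *The logarithmic generalised Kummer locus and its tropicalisation*, arXiv:2610.08935.

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.

[Ko] J. Kollár, *Singularities of the minimal model program*, Cambridge, 2013.

[KSS] S. Kovács, K. Schwede, K. Smith, *The canonical sheaf of Du Bois singularities*, Adv. Math. 224 (2010).

[KY] S. Kawaguchi, K. Yamaki, *Tropical Kummer quartic surfaces*, arXiv:2601.08159.

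[Mu] D. Mumford, *An analytic construction of degenerating abelian varieties over complete rings*, Compositio Math. 24 (1972).

[Ov] O. Overkamp, *Degeneration of Kummer surfaces*, Math. Proc. Cambridge Philos. Soc. 171 (2021).

[SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974), 602–639.
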